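\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[itemize]{noitemsep}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[lemma]
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\newenvironment{claimproof}{\par\noindent\emph{Proof:}\space}{\hfill$\lrcorner$\par\medskip}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\yes}{\textsc{Yes}}
\newcommand{\sq}{\textsc{Square Root}}
\newcommand{\bp}{\textsc{Unary Bin Packing}}
\newcommand{\bc}{\textsc{Biclique Cover}}

\newcommand{\problemdef}[3]{%
\begin{center}\fbox{\begin{minipage}{0.93\textwidth}
\textsc{#1}\\[3pt]
\begin{tabular}{@{}p{1.3cm}p{0.85\textwidth}@{}}
\emph{Input:} & #2\\[2pt]
\emph{Task:} & #3
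\end{tabular}
\end{minipage}}\end{center}}

\title{Square Roots of Cographs, Split Graphs and Interval Graphs\\ Are Hard to Find}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \sq{} problem asks whether an input graph $G$ is the square of some graph. In 2013, Milani\v{c} and Schaudt solved it in linear time on trivially perfect graphs and on threshold graphs, and asked for its complexity on cographs and on split graphs. We answer both questions. We show that \sq{} is \NP-complete on cographs. Thus, although the problem is solvable in linear time on graphs of bounded treewidth, it is hard already for clique-width two. The same hardness holds for $r$-th roots for every even $r$. We further show that \sq{} is \NP-complete on graphs that are simultaneously split and interval, and on co-bipartite graphs. Together, the three results imply that the problem is \NP-complete on $F$-free graphs for every graph $F$ that cannot be made complete by deleting one vertex. For triangle-free $F$, this gives a dichotomy with a single exception, and the exceptional case contains the existence problem for the Moore graph of degree~$57$.
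\end{abstract}

\section{Introduction}

The \emph{square} $H^2$ of a graph $H$ has the same vertices as $H$, two of them being adjacent when their distance in $H$ is one or two. If $G=H^2$, then $H$ is a \emph{square root} of $G$. Mukhopadhyay~\cite{Mukhopadhyay67} characterized the graphs that have a square root in 1967. His characterization does not give an efficient algorithm, and Motwani and Sudan~\cite{MotwaniS94} later showed that the following problem is \NP-complete.

\problemdef{Square Root}{A graph $G$.}{Decide whether there is a graph $H$ such that $H^2=G$.}

Subsequent work has followed two directions. In one of them, the root is required to belong to a given class. This variant is polynomial-time solvable, for instance, for trees~\cite{LinS95}, bipartite graphs~\cite{Lau06}, proper interval graphs~\cite{LauC04} and outerplanar graphs~\cite{GHKLP19}. It is \NP-complete for split graphs and chordal graphs~\cite{LauC04}, and for graphs that become planar after six vertex deletions~\cite{DML22}. Golovach, Lima and Papadopoulos~\cite{GLP20} proved that finding a root that is $k$ vertex deletions away from maximum degree one is fixed-parameter tractable in $k$.

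This paper concerns the other direction, in which the root is arbitrary and the \emph{input} is restricted. Polynomial-time algorithms are known for several classes of sparse inputs. These include planar graphs~\cite{LinS95}, all nontrivial minor-closed classes~\cite{NT14}, graphs of maximum degree six~\cite{CCGKPS18}, $3$-degenerate graphs and $(K_r,P_t)$-free graphs~\cite{GKPS18}. Many of these algorithms rely on the fact that \sq{} is solvable in linear time on graphs of bounded treewidth (see~\cite{CCGKPS18}).

Much less is known for dense inputs, although a vertex of large degree in $H$ always creates a large clique in $H^2$. Lau and Corneil~\cite{LauC04} proved that \sq{} is \NP-complete on chordal graphs, and this is the only hard input class in the survey table of Cochefert et al.~\cite{CCGKPS18}. The problem is solvable in linear time on line graphs~\cite{MOS14}, and Milani\v{c} and Schaudt~\cite{MilanicS13} gave linear-time algorithms for trivially perfect graphs and threshold graphs. They asked what happens for the two natural superclasses, namely cographs and split graphs. Their questions were restated in~\cite{CCGKPS18,GKPS17} and, to our knowledge, have remained open. The first of them is also the base case of a broader question. Cographs are exactly the graphs of clique-width at most two~\cite{CourcelleO00}, so any extension of the treewidth algorithm to clique-width would have to handle them.

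We settle both questions. More precisely, we prove that \sq{} is \NP-complete on each of the following classes:
\begin{itemize}
\item cographs (Theorem~\ref{thm:cographs});
\item graphs that are both split and interval (Theorem~\ref{thm:split});
\item co-bipartite graphs (Theorem~\ref{thm:cobip}).
\end{itemize}
The first result shows that the treewidth algorithm does not extend to clique-width unless $\textsf{P}=\NP$. It also gives hardness for permutation graphs and distance-hereditary graphs, and we extend it to $r$-th roots for every even~$r$ (Theorem~\ref{thm:even}). The graphs constructed for the second result consist of just two threshold graphs that share their clique. The third result gives hardness for claw-free graphs, in contrast with line graphs.

The three classes have very little in common, and this leads to a general statement. We deduce that \sq{} is \NP-complete on $F$-free graphs whenever $F$ has no vertex whose deletion leaves a complete graph (Theorem~\ref{thm:Ffree}). In particular, the complexity is now determined for every triangle-free $F$ other than $K_1+K_2$. The $(K_1+K_2)$-free graphs are the complete multipartite graphs. We do not resolve this case, but we point out that one specific complete multipartite graph has a square root if and only if a Moore graph of degree $57$ exists.

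The classical reductions~\cite{LauC04,MotwaniS94} attach so-called tails to vertices in order to prescribe their neighborhoods in every root. This local technique is not available in cographs or split graphs, and our first two reductions use counting instead. A root is a cover of the edges by cliques, with one clique for each vertex, so vertices are a limited resource. For cographs, we show that every root distributes this resource approximately as a bin packing does. For split interval graphs, every root determines a monotone staircase in a grid. Each unit step of the staircase uses up a vertex, and horizontal and vertical steps compete for the same vertices.

Some ingredients have precedents. Bin packing is a familiar source of hardness on cographs (see, e.g.,~\cite{BodlaenderJ95}). The link between roots and covers by cliques was used by Lau and Corneil~\cite{LauC04}. Our third reduction takes from~\cite{GLP20} the idea of letting $k$ vertices represent the $k$ bicliques of a cover; what is new there is a way of enforcing this inside two cliques.

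\section{Preliminaries}

\paragraph{Graphs.}
Our graphs are finite and simple. We write $[n]=\{1,\ldots,n\}$. The open and closed neighborhoods of a vertex $v$ in a graph $G$ are $N_G(v)$ and $N_G[v]$, and $v$ is \emph{universal} if $N_G[v]=V(G)$. We use $K_t$, $P_t$ and $C_t$ for the complete graph, the path and the cycle on $t$ vertices, and $G+G'$ for the disjoint union. The \emph{join} of several graphs is obtained from their disjoint union by adding all edges between different graphs. In the \emph{$r$-th power} $H^r$ of $H$, two distinct vertices are adjacent if their distance in $H$ is at most $r$, and $H$ is an \emph{$r$-th root} of $H^r$.

\paragraph{Graph classes.}
A graph is \emph{$F$-free} if no induced subgraph of it is isomorphic to $F$. The \emph{cographs} are the $P_4$-free graphs or, equivalently, the graphs built from single vertices by disjoint unions and joins. A graph is \emph{split} if its vertex set can be partitioned into a clique and an independent set, and \emph{co-bipartite} if it can be partitioned into two cliques. An \emph{interval graph} is the intersection graph of a family of closed intervals of the real line. All these classes are closed under taking induced subgraphs. See~\cite{BLS99} for these and the other classes that we mention.

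\paragraph{Square roots.}
Let $G$ and $H$ be graphs on the same vertex set. A vertex $z$ is a \emph{center} of an edge $uv\in E(G)$ if $u,v\in N_H[z]$. Note that an endpoint of $uv$ is a center of $uv$ if and only if $uv\in E(H)$. The following restatement of the definition of a square root is Mukhopadhyay's characterization. We use it throughout, mostly without reference.

\begin{observation}[\cite{Mukhopadhyay67}]\label{obs:root}
$H^2=G$ if and only if $N_H[z]$ is a clique of $G$ for every vertex $z$, and every edge of $G$ has a center.
\end{observation}

In particular, if $H^2=G$, then every center of $uv$ belongs to $N_H[u]\cap N_H[v]\subseteq N_G[u]\cap N_G[v]$. Deciding whether a graph has an $r$-th root is clearly in \NP, so we only prove hardness.

\paragraph{Hard problems.}
Besides \textsc{3-Coloring}, we reduce from the following two problems. A \emph{biclique} of a bipartite graph is a vertex set that meets both sides and induces a complete bipartite graph.

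\problemdef{Unary Bin Packing}{Positive integers $a_1,\ldots,a_n$, $b$ and $T$, given in unary.}{Decide whether there is a \emph{packing}, that is, a map $\pi\colon[n]\to[b]$ such that $\sum_{i\in\pi^{-1}(j)}a_i\le T$ for every $j\in[b]$.}

\problemdef{Biclique Cover}{A bipartite graph $B$ and a positive integer $k$.}{Decide whether $B$ has at most $k$ bicliques such that every edge has both endpoints in one of them.}

\begin{theorem}[\cite{GareyJ79,Orlin77}]\label{thm:known}
\textsc{3-Coloring}, \bp{} and \bc{} are \NP-complete.
\end{theorem}

\section{\sq{} on cographs}\label{sec:cographs}

In this section we reduce \bp{} to \sq{} on cographs. Let $\mathcal{I}=(a_1,\ldots,a_n,b,T)$ be an instance and let $\gamma$ be a positive integer. For square roots we will take $\gamma=b$; larger values are needed for higher roots. Put
\[
\sigma=\sum_{i=1}^n a_i,\qquad \beta=2(\gamma+1)\sigma,\qquad N=2\beta n+1.
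\]
We define $G(\mathcal{I},\gamma)$ as the join of the following three graphs.
\begin{itemize}
\item The disjoint union of complete bipartite graphs $B_1,\ldots,B_n$, where $B_i$ has sides $X_i$ and $Y_i$ with $|X_i|=N$ and $|Y_i|=Na_i$. We denote its vertex set by $C$ and call its edges \emph{item edges}.
\item The disjoint union of cliques $D_1,\ldots,D_b$, each of size $N^2T$. We call them \emph{bins} and denote their union by $D$.
\item A clique $W$ of size $\gamma|C|$.
\end{itemize}
This is a cograph, and it can be constructed in time polynomial in $\gamma$ and the size of $\mathcal{I}$. Note that $B_i$ has $N^2a_i$ edges. Since $|C|=N(n+\sigma)\le 2N\sigma$, we also have
\begin{equation}\label{eq:few}
|C|+|W|\le \beta N.
\end{equation}
Thus the number of item edges is quadratic in $N$, while the number of vertices outside the bins is linear in $N$. The next lemma rests on this imbalance.

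\begin{lemma}\label{lem:cosound}
If $G(\mathcal{I},\gamma)$ has a square root, then $\mathcal{I}$ is a \yes-instance.
\end{lemma}

\begin{proof}
Let $H$ be a square root of $G=G(\mathcal{I},\gamma)$. Choose a center $z(e)$ for every item edge $e$. As $G[C]$ is triangle-free, a clique of $G$ contains at most one item edge. Hence the vertices $z(e)$ are pairwise distinct. Call an item edge $e$ \emph{good} if $z(e)\in D$, and \emph{bad} otherwise. By~\eqref{eq:few}, there are at most $\beta N$ bad edges.

For $v\in C$, the clique $N_H[v]$ meets at most one bin. Let $\varphi(v)$ be the index of this bin, and let $\varphi(v)=1$ if there is none. If $uv$ is a good edge with $z(uv)\in D_j$, then $\varphi(u)=\varphi(v)=j$.

\begin{claim}\label{claim:onebin}
For every $i\in[n]$, there is $\pi(i)\in[b]$ such that $z(e)\in D_{\pi(i)}$ for at least $N^2a_i-2\beta N$ edges $e$ of $B_i$.
\end{claim}

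\begin{claimproof}
Since $|X_i|=N$, some $x\in X_i$ is incident with at most $\beta$ bad edges. Set $\pi(i)=\varphi(x)$ and let $Y'=\{y\in Y_i\mid xy\text{ is bad}\}$. Then $|Y'|\le\beta$, and $\varphi(y)=\pi(i)$ for all $y\in Y_i\setminus Y'$. Therefore $z(e)\in D_{\pi(i)}$ for every good edge $e$ of $B_i$ that has no endpoint in $Y'$. At most $\beta N$ edges are bad, and at most $\beta N$ edges of $B_i$ have an endpoint in $Y'$.
\end{claimproof}

Let $j\in[b]$. As the chosen centers are distinct, Claim~\ref{claim:onebin} gives
\[
\sum_{i\in\pi^{-1}(j)}(N^2a_i-2\beta N)\le |D_j|=N^2T.
\]
Hence $\sum_{i\in\pi^{-1}(j)}a_i\le T+2\beta n/N<T+1$. The sum is an integer, so $\pi$ is a packing.
\end{proof}

Conversely, suppose that $\pi$ is a packing. Then, for every $j$, the graphs $B_i$ with $\pi(i)=j$ have at most $|D_j|$ edges in total. So we can choose pairwise distinct vertices $d_e$, one for each item edge $e$, such that
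\begin{equation}\label{eq:de}
d_e\in D_{\pi(i)}\quad\text{for every } i\in[n] \text{ and } e\in E(B_i).
\end{equation}

\begin{lemma}\label{lem:cocomplete}
If $\mathcal{I}$ is a \yes-instance, then $G(\mathcal{I},b)$ has a square root.
\end{lemma}

\begin{proof}
Choose $\pi$ and the vertices $d_e$ as in~\eqref{eq:de}, and write $W=\{w_{v,j}\mid v\in C,\ j\in[b]\}$. Let $H$ be the graph in which $W$ is a clique, each $w_{v,j}$ is adjacent to $v$ and to all of $D_j$, each $d_e$ is adjacent to both endpoints of $e$, and there are no other edges.

We have $N_H[w_{v,j}]=W\cup\{v\}\cup D_j$. For $v\in V(B_i)$, we have $N_H[v]\subseteq W\cup\{v\}\cup D_{\pi(i)}$. For $d\in D$, the set $N_H[d]$ consists of $d$, some vertices of $W$, and the endpoints of at most one item edge. All these sets are cliques of $G(\mathcal{I},b)$. An item edge $e$ has the center $d_e$, and every other edge lies in some $N_H[w_{v,j}]$. By Observation~\ref{obs:root}, $H$ is a square root.
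\end{proof}

Theorem~\ref{thm:known} and Lemmas~\ref{lem:cosound} and~\ref{lem:cocomplete} give our first main result.

\begin{theorem}\label{thm:cographs}
\sq{} is \NP-complete on cographs, that is, on graphs of clique-width at most two.
\end{theorem}

With more universal vertices, the same graphs work for all even powers.

\begin{theorem}\label{thm:even}
For every fixed even $r\ge2$, it is \NP-complete to decide whether a cograph has an $r$-th root.
\end{theorem}

\begin{proof}
Let $r=2\ell$, where we may assume that $\ell\ge2$. Let $\gamma=(2\ell-1)b+\ell(\ell-1)$ and $G=G(\mathcal{I},\gamma)$. If $G=H^{2\ell}$, then $H^\ell$ is a square root of $G$, and $\mathcal{I}$ is a \yes-instance by Lemma~\ref{lem:cosound}.

Now let $\mathcal{I}$ be a \yes-instance and choose the vertices $d_e$ as in~\eqref{eq:de}. To construct $H$, start with the edgeless graph on $C\cup D$ and do the following for each $v\in C$.
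\begin{itemize}
\item For each $j\in[b]$, add a path on $2\ell-1$ new vertices. Make its first vertex adjacent to $v$ and its last vertex adjacent to all of $D_j$. Call its middle vertex a \emph{hub}.
\item Add a path on $\ell-1$ new vertices. Make its first vertex adjacent to $v$ and its last vertex adjacent to $d_e$ for every item edge $e$ incident with $v$. To each of its $\ell-1$ vertices, attach a pendant path with $\ell-1$ further new vertices, and call the far end of that path a hub.
\end{itemize}
Finally, make the hubs pairwise adjacent. We have added $\gamma|C|$ vertices, and we identify them with the vertices of $W$.

Every vertex of $W$ is within distance $\ell-1$ of a hub, and every vertex of $C\cup D$ is at distance exactly $\ell$ from the nearest hub. Hence the vertices of $W$ are universal in $H^{2\ell}$. Moreover, a path of length at most $2\ell$ between two vertices of $C\cup D$ uses no edge between hubs. Its vertices in $C\cup D$ therefore cut it into segments of the following kinds:
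\begin{itemize}
\item[(a)] a segment of length $2\ell$ between $C$ and $D$;
\item[(b)] a segment of length $\ell$ between some $d_e$ and an endpoint of $e$;
\item[(c)] a segment of length $2$ between two vertices of the same bin.
\end{itemize}
If such a path joins two vertices $u,v\in C$, then it consists of two segments of kind~(b) meeting in some $d_e$, and so $uv=e$. If it joined two different bins, then it would pass through a vertex $v\in C$ and consist of two segments of kind~(b) meeting in $v$. This is impossible by~\eqref{eq:de}. Thus every edge of $H^{2\ell}$ is an edge of $G$. Conversely, segments of kind~(a) join every vertex of $C$ to every vertex of $D$, segments of kind~(c) join any two vertices of a bin, and two segments of kind~(b) join the endpoints of any item edge. Hence $H^{2\ell}=G$.
\end{proof}

\section{\sq{} on split interval graphs}\label{sec:split}

In this section we reduce \textsc{3-Coloring} to \sq{} on graphs that are both split and interval.

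\subsection{Structural lemmas}

Let $G$ be a split graph with clique $K$ and independent set $I$. An \emph{assignment} is a family of pairwise disjoint nonempty sets $P(s)\subseteq N_G(s)$, one for each $s\in I$. A vertex is \emph{used} if it belongs to one of these sets. The assignment is \emph{symmetric} if, for all distinct $s,t\in I$,
\[
P(s)\cap N_G(t)\ne\emptyset\quad\Longleftrightarrow\quad P(t)\cap N_G(s)\ne\emptyset.
\]

\begin{lemma}\label{lem:assign}
Let $G$ be a split graph with clique $K$, independent set $I$ and a universal vertex $o\in K$.
\begin{itemize}
\item[(i)] If $G$ has a square root, then it has a symmetric assignment.
\item[(ii)] If $G$ has a symmetric assignment that does not use $o$, then it has a square root.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $H$ be a square root and put $P(s)=N_H(s)$. These sets are nonempty because $so\in E(G)$, and disjoint because $I$ is independent in $H^2$. Let $v\in P(s)\cap N_G(t)$ with $t\ne s$. Then $vt\notin E(H)$, so a center $u$ of $vt$ belongs to $P(t)$. Since $s,u\in N_H[v]$, we get $u\in P(t)\cap N_G(s)$.

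For (ii), let $Q_v=N_G(s)$ for $v\in P(s)$, and let $Q_v=K$ for every unused $v\in K$. Define $H$ by making each $s\in I$ adjacent to the vertices of $P(s)$, and making distinct $u,v\in K$ adjacent if $u\in Q_v$ and $v\in Q_u$. Every closed neighborhood of $H$ is contained in $K$ or in some $N_G[s]$ with $s\in I$, so it is a clique of $G$. As $o$ is universal and unused, $N_H[o]=K$. Thus $o$ is a center of every edge inside $K$.

It remains to find a center of an edge $sv$ with $s\in I$ and $v\notin P(s)$. If $v$ is unused, take any $u\in P(s)$. If $v\in P(t)$, take $u\in P(s)\cap N_G(t)$, which exists because the assignment is symmetric. In both cases $u\in Q_v$ and $v\in N_G(s)=Q_u$. Hence $u$ is a center of $sv$.
\end{proof}

We also need the standard description of two conjugate integer partitions by their common staircase.

\begin{lemma}\label{lem:stair}
Let $\lambda,\rho\colon[M]\to\{0,\ldots,M\}$ be such that, for all $i,j\in[M]$, $\lambda(i)\ge j$ if and only if $\rho(j)\ge i$. Then $\rho$ and $\lambda$ take the same number $k$ of distinct positive values. If these values are $a_1<\dots<a_k$ and $b_1<\dots<b_k$, respectively, and $a_0=b_0=0$, then for every $t\in[k]$,
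\[
\lambda(i)=b_{k+1-t}\ \text{ for } a_{t-1}<i\le a_t,\qquad
\rho(j)=a_{k+1-t}\ \text{ for } b_{t-1}<j\le b_t.
\]
\end{lemma}

\begin{proof}
Let $a_1<\dots<a_k$ be the positive values of $\rho$. We have $\lambda(i)=|\{j\in[M]\mid\rho(j)\ge i\}|$. Hence $\lambda$ is constant and positive on each range $a_{t-1}<i\le a_t$, strictly decreases from one range to the next, and vanishes for $i>a_k$. This proves the statements about $\lambda$, and the statement about $\rho$ is symmetric.
\end{proof}

\subsection{The reduction}

Let $F$ be a graph with vertex set $[n]$. Put
\[
q=3n+1,\qquad m=q+n+1,\qquad d=n+6,\qquad M=(m+2)d.
\]
We define \emph{groups} $\Pi_1,\ldots,\Pi_m$ of integers, whose elements are called \emph{positions}. For $t\in[q]\cup\{m\}$, the group $\Pi_t$ consists of the single \emph{fixed} position $td$. For $v\in[n]$, the group $\Pi_{q+v}$ consists of the three \emph{color} positions
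\[
p(v,c)=(q+v)d+c,\qquad c\in\{0,1,2\}.
\]
There are $q+3n+1=2q$ positions, and the largest one is $md$. Two color positions $p(u,c)$ and $p(v,c')$ \emph{conflict} if either $u=v$ and $c\ne c'$, or $uv\in E(F)$ and $c=c'$. A color position conflicts with at most $n+1<d$ others. Let $f(a)=d+2$ for a fixed position $a$. For a color position $a$, let $f(a)$ be $d$ minus the number of positions that conflict with $a$.

We construct a split graph $G_F$ with the independent set $I=\{l_1,\ldots,l_M,r_1,\ldots,r_M\}$ and a clique $K$. Every $w\in K$ has a \emph{type} $(x(w),y(w))\in\{0,\ldots,M\}^2$. It is adjacent to $l_i$ if and only if $i\le x(w)$, and to $r_j$ if and only if $j\le y(w)$. The clique $K$ consists of
\begin{itemize}[leftmargin=3em]
\item[(K1)] one vertex of type $(a,b)$ for every ordered pair $(a,b)$ of conflicting positions;
\item[(K2)] $f(a)$ vertices of type $(a,M-1)$ and $f(a)$ vertices of type $(M-1,a)$ for every position~$a$;
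\item[(K3)] $M-1$ vertices of each of the types $(M,0)$ and $(0,M)$, and one vertex of each of the types $(M,md)$ and $(md,M)$;
\item[(K4)] one vertex $o$ of type $(M,M)$.
\end{itemize}
The graph $G_F$ has $\Oh(n^2)$ vertices, and $o$ is universal. It is an interval graph: represent $l_i$ by the point $-i$, $r_j$ by the point $j$, and $w\in K$ by the interval $[-x(w),y(w)]$. Note also that the construction is invariant under exchanging $l_i$ with $r_i$ and $x$ with $y$.

For a position $a$, let $X_a=\{w\in K\mid x(w)=a\}$ and $Y_a=\{w\in K\mid y(w)=a\}$. By the choice of $f$,
\begin{equation}\label{eq:supply}
|X_a|=|Y_a|=d\ \text{ for a color position } a,\qquad |X_a|=|Y_a|\le d+3\ \text{ for a fixed position } a.
\end{equation}

\begin{lemma}\label{lem:splitcomplete}
If $F$ is $3$-colorable, then $G_F$ has a square root.
\end{lemma}

\begin{proof}
Let $\chi\colon[n]\to\{0,1,2\}$ be a proper coloring. Choose $a_t\in\Pi_t$ for every $t\in[m]$, taking $a_{q+v}=p(v,\chi(v))$ for $v\in[n]$. No two chosen positions conflict. Let $a_0=0$ and $J_t=\{a_{t-1}+1,\ldots,a_t\}$ for $t\in[m]$. Then $|J_t|\le d+2$ for all $t$, and $|J_t|=d$ for $t\le q$.

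We build the sets $P(l_i)$ in two steps. First, distribute the $M$ vertices of (K3) with $x=M$, one to each set. Second, for every $t\in[m]$, put $a=a_{m+1-t}$ and add one vertex of $Y_a$ to each $P(l_i)$ with $i\in J_t$, using distinct vertices for distinct $i$, as follows.
\begin{itemize}
\item If $a$ is fixed, take them among the $d+2$ vertices of type $(M-1,a)$.
\item If $a$ is a color position, then $t\le m-q=n+1\le q$. So $|J_t|=d$, and we take all the vertices of $Y_a$. Each of them has $x>qd\ge a_t$.
\end{itemize}
In both cases the vertex added to $P(l_i)$ is adjacent to $l_i$. The sets $P(r_j)$ are built in the same way, with $x$ and $y$ exchanged.

The first steps for the two sides use different vertices of (K3), and the second steps use only vertices of (K1) and (K2). A vertex used in both second steps would have two chosen positions as its coordinates. It would then belong to (K1), and these two positions would conflict. Hence the sets are pairwise disjoint. They form an assignment that does not use $o$.

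Every $P(l_i)$ contains a vertex adjacent to all of $l_1,\ldots,l_M$, and every $P(r_j)$ contains a vertex adjacent to all of $r_1,\ldots,r_M$. Finally, $P(l_i)$ contains a neighbor of $r_j$ if and only if $i\in J_t$ and $j\in J_{t'}$ for some $t,t'$ with $t+t'\le m+1$. The same condition describes when $P(r_j)$ contains a neighbor of $l_i$. Thus the assignment is symmetric, and Lemma~\ref{lem:assign}(ii) applies.
\end{proof}

\begin{lemma}\label{lem:splitsound}
If $G_F$ has a square root, then $F$ is $3$-colorable.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:assign}(i), $G_F$ has a symmetric assignment $P$. For $i,j\in[M]$, define
\[
\lambda(i)=\max\{y(w)\mid w\in P(l_i)\},\qquad \rho(j)=\max\{x(w)\mid w\in P(r_j)\}.
\]
The symmetry condition for $l_i$ and $r_j$ says that $\lambda(i)\ge j$ if and only if $\rho(j)\ge i$. Let $0=a_0<a_1<\dots<a_k$ and $0=b_0<b_1<\dots<b_k$ be as in Lemma~\ref{lem:stair}. Each positive term is a position, or equals $M-1$ or $M$. We determine the shape of these sequences in three claims.

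\begin{claim}\label{claim:positions}
All of $a_1,\ldots,a_k,b_1,\ldots,b_k$ are positions.
\end{claim}

\begin{claimproof}
Suppose not. By symmetry, we may assume that $a_t\ge M-1$ for some $t$. Take the least such $t$, so that $a_{t-1}\le md$, and let $b=b_{k+1-t}$. By Lemma~\ref{lem:stair}, $\lambda(i)=b$ for all $2d-1$ integers $i$ with $md<i\le M-1$. For each of them, $P(l_i)$ contains a vertex $w$ with $y(w)=b$ and $x(w)\ge i>md$, and these vertices are distinct. If $b$ is a position, there are at most $d+3$ such vertices by~\eqref{eq:supply}. If $b\ge M-1$, the only such vertex is $o$. Since $2d-1>d+3$, both cases are impossible.
\end{claimproof}

\begin{claim}\label{claim:top}
$a_k=b_k=md$.
\end{claim}

\begin{claimproof}
By Claim~\ref{claim:positions}, neither $\lambda$ nor $\rho$ takes the value $M$, so $o$ is unused. The vertices of the nonempty set $P(l_M)$ are adjacent to every $l_i$. As the assignment is symmetric, every $P(l_i)$ contains a neighbor of $l_M$, that is, a vertex with $x=M$. There are exactly $M$ such vertices other than $o$, so each of them belongs to some $P(l_i)$. One of them has type $(M,md)$, and therefore $b_k\ge md$. Claim~\ref{claim:positions} gives $b_k=md$, and $a_k=md$ follows in the same way.
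\end{claimproof}

\begin{claim}\label{claim:groups}
Each of the sequences $a_1,\ldots,a_k$ and $b_1,\ldots,b_k$ meets every group. Moreover, $k\le2q$ and $a_t=b_t=td$ for $0\le t\le q$.
\end{claim}

\begin{claimproof}
By Lemma~\ref{lem:stair}, each of the sets $P(l_i)$ with $a_{t-1}<i\le a_t$ contains a vertex of $Y_{b_{k+1-t}}$. Hence $a_t-a_{t-1}\le d+3$ by~\eqref{eq:supply}. The sequence goes from $a_0=0$ to $a_k=md$, and skipping a group would require a step of at least $2d-2>d+3$. So it meets every group, and the same holds for $b_1,\ldots,b_k$. The remaining statements follow because there are $2q$ positions and the first $q$ groups are singletons.
\end{claimproof}

Suppose that $b_s$ is a color position. By Claim~\ref{claim:groups}, $s\ge q+1$, so $t=k+1-s$ satisfies $1\le t\le q$. Thus $a_t-a_{t-1}=d$, and $d$ of the sets $P(l_i)$ contain a vertex of $Y_{b_s}$. Since $|Y_{b_s}|=d$, we obtain
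\[
Y_{b_s}\subseteq P(l_1)\cup\dots\cup P(l_M).
\]
In the same way, $X_{a_{s'}}\subseteq P(r_1)\cup\dots\cup P(r_M)$ whenever $a_{s'}$ is a color position. If $a_{s'}$ and $b_s$ conflicted, the vertex of type $(a_{s'},b_s)$ would belong to two sets of the assignment. Hence no term of the first sequence conflicts with a term of the second.

By Claim~\ref{claim:groups}, for each $v\in[n]$ we can choose colors $\chi(v)$ and $\chi'(v)$ such that $p(v,\chi(v))$ occurs in the first sequence and $p(v,\chi'(v))$ occurs in the second. These two positions do not conflict, so $\chi(v)=\chi'(v)$. For $uv\in E(F)$, the positions $p(u,\chi(u))$ and $p(v,\chi'(v))$ do not conflict either, so $\chi(u)\ne\chi(v)$. Thus $\chi$ is a proper $3$-coloring of $F$.
\end{proof}

Combining Theorem~\ref{thm:known} with Lemmas~\ref{lem:splitcomplete} and~\ref{lem:splitsound}, we obtain our second main result.

\begin{theorem}\label{thm:split}
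\sq{} is \NP-complete on graphs that are both split and interval.
\end{theorem}

Observe that $K\cup\{l_1,\ldots,l_M\}$ and $K\cup\{r_1,\ldots,r_M\}$ induce threshold graphs. So the problem is hard for two threshold graphs that share their clique, whereas it is solvable in linear time for one~\cite{MilanicS13}.

\section{\sq{} on co-bipartite graphs}\label{sec:cobip}

We now turn to graphs whose vertex set is the union of two cliques.

\begin{lemma}\label{lem:cobip}
Given an instance $(B,k)$ of \bc, one can construct in polynomial time a co-bipartite graph $G$ that has a square root if and only if $(B,k)$ is a \yes-instance.
\end{lemma}

\begin{proof}
Let $A$ and $U$ be the sides of $B$. We may assume that $B$ has no isolated vertices and that $1\le k\le|E(B)|$. Let $Z=\{z_1,\ldots,z_k\}$, and let $U^*=U\cup\{u^*\}$ for a new vertex $u^*$. The vertex set of $G$ is partitioned into the two cliques
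\begin{align*}
X&=A\cup Z\cup\{x_u\mid u\in U^*\}\cup\{x_0,x_1,x_2,x_3\}\cup\{g,g'\},\\
Y&=U^*\cup\{y_0,y_1,y_2,y_3\}\cup\{h,h'\}.
\end{align*}
We write $x^*$ for $x_{u^*}$. The edges between $X$ and $Y$, called \emph{cross edges}, are the following:
\begin{itemize}
\item the edges of $B$, and all edges between $Z$ and $U$;
\item $x_uu$ and $x_uy_0$ for every $u\in U^*$, and $x_iy_i$ for $i\in\{0,1,2,3\}$;
\item all edges between $g$ and $Y\setminus\{h,h'\}$, and all edges between $h$ and $X\setminus(A\cup\{g,g'\})$.
\end{itemize}
In particular, $N_G[g']=X$ and $N_G[h']=Y$.

Suppose first that $B$ is covered by bicliques $S_1,\ldots,S_k$, where repetitions are allowed. Define $H$ as follows. Make $g$ adjacent to the rest of $X$, and $h$ adjacent to the rest of $Y$. Make $Z$ a clique, and make each $z_i$ adjacent to all of $S_i$. Finally, add the cross edges listed in the second item above.

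We have $N_H[g]=X$ and $N_H[h]=Y$. The closed neighborhoods of $g'$ and of the vertices of $A$ lie in $X$, and that of $h'$ lies in $Y$. The remaining ones are
\begin{align*}
N_H[z_i]&=Z\cup\{g\}\cup S_i, & N_H[u]&\subseteq Z\cup\{x_u,u,h\}\quad(u\in U),\\
N_H[x_u]&=\{x_u,g,u,y_0\}\quad(u\in U^*), & N_H[u^*]&=\{x^*,u^*,h\},\\
N_H[x_i]&=\{x_i,g,y_i\}\quad(0\le i\le3), & N_H[y_i]&=\{x_i,y_i,h\}\quad(1\le i\le 3),
\end{align*}
and $N_H[y_0]=\{x_0,y_0,h\}\cup\{x_u\mid u\in U^*\}$. All of them are cliques of $G$. The edges of $B$ have centers in $Z$. So do the edges between $Z$ and $U$, because every vertex of $U$ lies in some $S_i$. Every vertex of $Y\setminus\{h,h'\}$ has an $H$-neighbor in $X$, which is a center of its edge to $g$. Likewise, every vertex of $X\setminus(A\cup\{g,g'\})$ has an $H$-neighbor in $Y$, which is a center of its edge to $h$. The other cross edges belong to $H$. Hence $H^2=G$.

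For the opposite direction, let $H$ be any square root of $G$. We prove four claims about $H$.

\begin{claim}\label{claim:hubs}
$N_H[g]\subseteq X$ and $N_H[h]\subseteq Y$. In particular, neither $g$ nor $h$ is a center of a cross edge.
\end{claim}

\begin{claimproof}
For $i\in\{1,2,3\}$, we have $N_G[x_i]\cap N_G[y_i]=\{x_i,y_i,g,h\}$. No clique contains two of the edges $x_1y_1,x_2y_2,x_3y_3$, so each of $g$ and $h$ is a center of at most one of them. Therefore $x_iy_i\in E(H)$ for some $i\in\{1,2,3\}$. Then the cliques $N_H[x_i]$ and $N_H[y_i]$ are contained in $\{x_i,y_i,g,h\}$. A center of $y_ih'$ belongs to $N_H[y_i]\cap N_G[h']\subseteq\{y_i,h\}$, and it is not $y_i$ because $h'\notin N_H[y_i]$. Thus $h'\in N_H[h]$, which implies $N_H[h]\subseteq N_G[h']=Y$. The same argument for the edge $x_ig'$ gives $N_H[g]\subseteq X$.
\end{claimproof}

\begin{claim}\label{claim:y0}
The vertex $y_0$ has an $H$-neighbor in $X$ and no $H$-neighbor in $U$.
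\end{claim}

\begin{claimproof}
The only $G$-neighbors of $x_0$ in $Y$ are $y_0$ and $h$. So a center of $x_0y_0$ lies in $X\cup\{y_0\}$, and $y_0$ has an $H$-neighbor $x\in X$. Since $x^*$ has no $G$-neighbor in $U$, it now suffices to show that $x^*y_0\in E(H)$. Suppose otherwise.

We have $N_G[x^*]\cap N_G[u^*]=\{x^*,u^*,y_0,g,h\}$, and none of $y_0,g,h$ is a center of $x^*u^*$. Hence $x^*u^*\in E(H)$, and therefore $N_H[x^*]\subseteq\{x^*,u^*,g\}$. Of these three vertices, only $u^*$ can be a center of $x^*y_0$. Thus $u^*,x\in N_H[y_0]$, and so $x\in N_G(u^*)\cap X=\{x^*,g\}$. This contradicts our assumption or Claim~\ref{claim:hubs}.
\end{claimproof}

\begin{claim}\label{claim:AU}
$N_H[a]\subseteq X$ for every $a\in A$.
\end{claim}

\begin{claimproof}
For $u\in U$, the $G$-neighbors of $x_u$ in $Y$ are $u$, $y_0$ and $h$. By Claims~\ref{claim:hubs} and~\ref{claim:y0}, a center of $x_uu$ lies in $X\cup\{u\}$. Hence every vertex of $U$ has an $H$-neighbor in $X$.

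Fix $u\in U$ and such a neighbor $x$. As $x\ne g$, we have $x\in A\cup Z\cup\{x_u\}$, and so $N_G(x)\cap Y\subseteq U\cup\{y_0,h\}$. Let $y$ be a center of $uh'$. Then $N_H[y]\subseteq N_G[h']=Y$. So $y$ belongs to $Y$ and has no $H$-neighbor in $X$, which gives $y\notin U\cup\{y_0\}$. On the other hand, $x,y\in N_H[u]$, so $y\in N_G(x)$. It follows that $y=h$.

Thus $uh\in E(H)$ for every $u\in U$. Since $h$ has no $G$-neighbor in $A$, the graph $H$ has no edge between $A$ and $U$. All cross edges incident with $A$ end in $U$, and the claim follows.
\end{claimproof}

\begin{claim}\label{claim:Z}
Every edge of $B$ has a center in $Z$.
\end{claim}

\begin{claimproof}
Let $au\in E(B)$ with $a\in A$ and $u\in U$. By Claim~\ref{claim:AU}, a center of $au$ is an $H$-neighbor of $u$ in $X\setminus A$. It is not $g$, so it belongs to $Z\cup\{x_u\}$. Suppose that it is $x_u$. Then $N_H[x_u]$ is a clique containing $a$ and $u$. As $ay_0\notin E(G)$, we have $x_uy_0\notin E(H)$.

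Let $w$ be a center of $x_uy_0$. Then $w\in N_H[x_u]$ and $wy_0\in E(H)$. If $w\in X$, then $w\in N_G(u)\cap N_G(y_0)\cap X=\{x_u,g\}$. If $w\in Y$, then $w\in N_G(a)\cap N_G(x_u)\cap Y=\{u\}$. But none of $x_u$, $g$ and $u$ is adjacent to $y_0$ in $H$, a contradiction.
\end{claimproof}

Each set $N_H[z_i]\cap(A\cup U)$ is a clique of $G$, so it is a biclique of $B$ whenever it meets both sides. By Claim~\ref{claim:Z}, these at most $k$ bicliques cover all the edges of $B$.
\end{proof}

Theorem~\ref{thm:known} and Lemma~\ref{lem:cobip} yield the following.

\begin{theorem}\label{thm:cobip}
\sq{} is \NP-complete on co-bipartite graphs.
\end{theorem}

\section{\sq{} on $F$-free graphs}\label{sec:Ffree}

In this section we combine the three reductions.

\begin{theorem}\label{thm:Ffree}
Let $F$ be a graph such that $F-v$ is not complete for any $v\in V(F)$. Then \sq{} is \NP-complete on $F$-free graphs.
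\end{theorem}

\begin{proof}
If $F$ is not a cograph, then all cographs are $F$-free and Theorem~\ref{thm:cographs} applies. In the same way, Theorem~\ref{thm:split} applies if $F$ is not split, and Theorem~\ref{thm:cobip} applies if $F$ is not co-bipartite.

Suppose that $F$ belongs to all three classes. Its complement $\overline F$ is then a bipartite split cograph, so it has no induced $P_4$, $C_4$ or $K_2+K_2$. Hence at most one component of $\overline F$ has an edge. Such a component is connected, bipartite and $P_4$-free, and is therefore complete bipartite. Being $C_4$-free, it is a star. So some vertex $v$ meets all the edges of $\overline F$. Then $F-v$ is complete, contrary to the assumption.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Let $F$ be a triangle-free graph other than $K_1+K_2$. Then \sq{} on $F$-free graphs is polynomial-time solvable if $F$ is an induced subgraph of $P_3$, and \NP-complete otherwise.
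\end{corollary}

\begin{proof}
A $P_3$-free graph is a disjoint union of cliques, so it is its own square root. If $F$ is triangle-free and some $F-v$ is complete, then $F$ is $K_1+K_2$ or an induced subgraph of $P_3$. In all other cases, Theorem~\ref{thm:Ffree} applies.
\end{proof}

The excluded case, that of complete multipartite graphs, appears to be of a different nature. A \emph{Moore graph of degree $t$} is a $t$-regular graph of diameter two on $t^2+1$ vertices. In such a graph, adjacent vertices have no common neighbor and nonadjacent vertices have exactly one. Hoffman and Singleton~\cite{HoffmanS60} showed that Moore graphs exist for $t\in\{2,3,7\}$ and for no other $t\ge2$, except possibly $t=57$. This last case is still open (see, e.g.,~\cite{Ishida26}). The next observation translates the classical correspondence between Moore graphs and antipodal covers of complete graphs~\cite{Gardiner74} into the language of roots.

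\begin{observation}\label{obs:moore}
For $t\ge2$, the complete multipartite graph with $t$ parts of size $t-1$ has a square root if and only if there is a Moore graph of degree $t$.
\end{observation}

\begin{proof}
Let $H$ be a square root. Each closed neighborhood of $H$ meets each part at most once, so $H$ has maximum degree at most $t-1$. A vertex of degree $\delta$ in $H$ then has at most $\delta(t-1)$ neighbors in $H^2$, and it must have $(t-1)^2$. Hence every vertex has exactly one $H$-neighbor in each part other than its own. For each $i\in[t]$, add a vertex $u_i$ adjacent to the whole $i$-th part, and add one more vertex adjacent to $u_1,\ldots,u_t$. The resulting graph is $t$-regular, has $t^2+1$ vertices and has diameter two.

Conversely, take a vertex of a Moore graph, let $u_1,\ldots,u_t$ be its neighbors, and let $H$ be obtained by deleting these $t+1$ vertices. The neighborhoods of $u_1,\ldots,u_t$ partition $V(H)$ into $t$ parts of size $t-1$. Two vertices of the $i$-th part are nonadjacent, and their only common neighbor $u_i$ has been deleted. Two vertices of different parts are adjacent or have a common neighbor, which cannot be a deleted vertex. Hence $H^2$ is the required complete multipartite graph.
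\end{proof}

\section{Conclusion}

We proved that \sq{} is \NP-complete on cographs, on split interval graphs and on co-bipartite graphs. This answers the two questions of Milani\v{c} and Schaudt and shows that bounding the clique-width of the input does not make the problem tractable, unless $\textsf{P}=\NP$.

Theorem~\ref{thm:Ffree} does not cover the graphs $F$ that consist of a clique and one more vertex. Among these, we find $F=K_1+K_2$ the most interesting. Observation~\ref{obs:moore} suggests that an explicit description of the complete multipartite squares will be difficult to obtain. It is not a complexity lower bound, however, and we do not know whether this case is \NP-hard.

Our interval graphs contain many nested intervals. Is \sq{} polynomial-time solvable on proper interval graphs? By~\cite{LauC04}, this would follow if every proper interval graph that has a square root also had a proper interval one. Finally, the proof of Theorem~\ref{thm:even} uses the fact that every even power is a square. What is the complexity of deciding whether a cograph has a cube root?

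\begin{thebibliography}{99}
\small

\bibitem{BodlaenderJ95}
H.~L. Bodlaender and K.~Jansen, \emph{Restrictions of graph partition problems. Part I}, Theoret. Comput. Sci., 148 (1995), pp.~93--109.

\bibitem{BLS99}
A.~Brandst\"adt, V.~B. Le, and J.~P. Spinrad, \emph{Graph Classes: A Survey}, SIAM, 1999.

\bibitem{CCGKPS18}
M.~Cochefert, J.-F. Couturier, P.~A. Golovach, D.~Kratsch, D.~Paulusma, and A.~Stewart, \emph{Computing square roots of graphs with low maximum degree}, Discrete Appl. Math., 248 (2018), pp.~93--101. See also arXiv:1608.06142.

\bibitem{CourcelleO00}
B.~Courcelle and S.~Olariu, \emph{Upper bounds to the clique width of graphs}, Discrete Appl. Math., 101 (2000), pp.~77--114.

\bibitem{DML22}
Z.~Dvo\v{r}\'ak, B.~Moore, and A.~Lahiri, \emph{Square roots of nearly planar graphs}, arXiv:2205.12764, 2022.

\bibitem{Gardiner74}
A.~Gardiner, \emph{Antipodal covering graphs}, J. Combin. Theory Ser. B, 16 (1974), pp.~255--273.

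\bibitem{GareyJ79}
M.~R. Garey and D.~S. Johnson, \emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}, W.~H. Freeman, 1979.

\bibitem{GHKLP19}
P.~A. Golovach, P.~Heggernes, D.~Kratsch, P.~T. Lima, and D.~Paulusma, \emph{Algorithms for outerplanar graph roots and graph roots of pathwidth at most 2}, Algorithmica, 81 (2019), pp.~2795--2828.

\bibitem{GKPS17}
P.~A. Golovach, D.~Kratsch, D.~Paulusma, and A.~Stewart, \emph{A linear kernel for finding square roots of almost planar graphs}, Theoret. Comput. Sci., 689 (2017), pp.~36--47. See also arXiv:1608.06136.

\bibitem{GKPS18}
P.~A. Golovach, D.~Kratsch, D.~Paulusma, and A.~Stewart, \emph{Finding cactus roots in polynomial time}, Theory Comput. Syst., 62 (2018), pp.~1409--1426.

\bibitem{GLP20}
P.~A. Golovach, P.~T. Lima, and C.~Papadopoulos, \emph{Graph square roots of small distance from degree one graphs}, arXiv:2010.05733, 2020.

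\bibitem{HoffmanS60}
A.~J. Hoffman and R.~R. Singleton, \emph{On Moore graphs with diameters 2 and 3}, IBM J. Res. Develop., 4 (1960), pp.~497--504.

\bibitem{Ishida26}
Y.~Ishida, \emph{No involutions in the missing Moore graph}, arXiv:2606.29183, 2026.

\bibitem{Lau06}
L.~C. Lau, \emph{Bipartite roots of graphs}, ACM Trans. Algorithms, 2 (2006), pp.~178--208.

\bibitem{LauC04}
L.~C. Lau and D.~G. Corneil, \emph{Recognizing powers of proper interval, split, and chordal graphs}, SIAM J. Discrete Math., 18 (2004), pp.~83--102.

\bibitem{LinS95}
Y.-L. Lin and S.~S. Skiena, \emph{Algorithms for square roots of graphs}, SIAM J. Discrete Math., 8 (1995), pp.~99--118.

\bibitem{MOS14}
M.~Milani\v{c}, A.~Oversberg, and O.~Schaudt, \emph{A characterization of line graphs that are squares of graphs}, Discrete Appl. Math., 173 (2014), pp.~83--91.

\bibitem{MilanicS13}
M.~Milani\v{c} and O.~Schaudt, \emph{Computing square roots of trivially perfect and threshold graphs}, Discrete Appl. Math., 161 (2013), pp.~1538--1545.

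\bibitem{MotwaniS94}
R.~Motwani and M.~Sudan, \emph{Computing roots of graphs is hard}, Discrete Appl. Math., 54 (1994), pp.~81--88.

\bibitem{Mukhopadhyay67}
A.~Mukhopadhyay, \emph{The square root of a graph}, J. Combin. Theory, 2 (1967), pp.~290--295.

\bibitem{NT14}
N.~V. Nestoridis and D.~M. Thilikos, \emph{Square roots of minor closed graph classes}, Discrete Appl. Math., 168 (2014), pp.~34--39.

\bibitem{Orlin77}
J.~Orlin, \emph{Contentment in graph theory: covering graphs with cliques}, Indag. Math. (Proceedings), 80 (1977), pp.~406--424.

\end{thebibliography}

\end{document}
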